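\documentclass[aps,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Sq}{\mathcal S_q}
\newcommand{\bu}{\mathbf u}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}
\title{The solution space of the $W_3$ null-state partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system of $d+8$ linear partial differential equations (PDEs) in $d$ variables that governs correlation functions of fundamental degenerate fields in a conformal field theory (CFT) with $W_3$ symmetry. It consists of $d$ third-order null-state equations and eight Ward identities. At central charge $c=2$, Lafay, Le, and Roussillon constructed solutions from Specht polynomials, related them to connection probabilities in the triple dimer model, and conjectured that they span all solutions with power-law growth. We prove this conjecture, without the growth assumption. More generally, for $c=50-24(b+1/b)$, we prove that the dimension of the solution space is the expected Kostka number for every complex $b\neq0$ outside the sequence $2/3,2/4,2/5,\ldots$. This includes every $c>-2$. The upper bound follows the method of collapsing intervals that Flores and Kleban devised for the Virasoro null-state PDEs. Their vanishing lemma is false for $W_3$, and we replace it with an analysis of a first-order system.
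\end{abstract}
\maketitle

\section{Introduction}

We consider three superimposed dimer covers of a fine lattice in the upper half-plane, with $d$ marked boundary vertices $x_1<x_2<\ldots<x_d$, each covered once or twice. Where two covers would join the marked points by curves, three covers join them by trivalent graphs called \emph{webs}. R.~Kenyon and H.~Shi computed the continuum limits of the resulting connection probabilities \cite{ks}. A.~Lafay, I.~Le, and J.~Roussillon \cite{llr} then expressed these limits through solutions of a system of $d+8$ PDEs. In CFT, this system governs the correlation function
\be\label{corr}\langle\psi_{q_1}(x_1)\psi_{q_2}(x_2)\dotsm\psi_{q_d}(x_d)\rangle,\qquad q_i\in\{+1,-1\},\ee
where $\psi_{\pm1}$ are the degenerate $W_3$ fields attached to the two three-dimensional representations of $\mathfrak{sl}_3$ \cite{fl}. The dimer model has $c=2$, and other web models are expected to give other central charges \cite{llr}.

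To identify an observable of such a model from the PDEs, one must know all of their solutions. The CFT fusion rules predict that the dimension of the solution space is a Kostka number $K_q$. For example, if all $q_i$ are equal and $d=3,6,9$, then $K_q=1,5,42$. For $c=2$, ref.~\cite[Sec.~2.3]{llr} constructs $K_q$ linearly independent solutions from Specht polynomials. Conjecture 1 of that article asserts that these span all solutions with power-law growth. The missing step is an upper bound on the dimension.

The corresponding question for the Virasoro algebra is well understood. S.~Flores and P.~Kleban proved that the solutions with power-law growth of the second-order null-state PDEs and conformal Ward identities form a space of Catalan dimension, for all SLE parameters $\kappa\in(0,8)$ \cite{fk1,fk2,fk3}. Recently, M.~Chen, C.~Huang, and H.~Wu removed the growth condition and included $\kappa=8$ \cite{chw}, building on \cite{hw}. In higher rank, T.~Creutzig, G.~Dhillon, and S.~Nakatsuka determined the relevant tensor category of $W$-algebra modules in simply-laced type at irrational level \cite{cdn}. Their result concerns modules rather than solutions of the PDEs, and it excludes $c=2$.

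\subsection{Objectives and organization}

We fix $b\in\mathbb C\setminus\{0\}$ and $q=(q_1,\ldots,q_d)$, we write $x_{ij}:=x_i-x_j$, and we let
\be c=50-24\Big(b+\frac1b\Big),\qquad h=\frac{4b}3-1,\qquad \gamma=\frac{5b-3}6,\qquad w=\frac{2h\gamma}3.\ee
The system is built from the operators
\be\begin{gathered}
L^i_2=\sum_{j\neq i}\Big(\frac h{x_{ij}^2}+\frac{\partial_j}{x_{ij}}\Big),\qquad
L^i_3=-\sum_{j\neq i}\Big(\frac{2h}{x_{ij}^3}+\frac{\partial_j}{x_{ij}^2}\Big),\\
W^i_0=w,\qquad W^i_1=\gamma\partial_i,\qquad W^i_2=\partial_i^2-\frac{2b}3L^i_2,\qquad
W^i_3=\frac1b\partial_i^3-\partial_i\circ L^i_2-\frac{b-3}6L^i_3.
\end{gathered}\ee
Throughout, a denominator multiplies its operator from the left. The $d$ \emph{null-state PDEs} are
\be\label{null}D_iF=0,\qquad D_i:=q_iW_3^i-\sum_{j\neq i}q_j\Big(\frac{W^j_2}{x_{ij}}+\frac{W^j_1}{x_{ij}^2}+\frac{W^j_0}{x_{ij}^3}\Big),\ee
and the eight \emph{Ward identities} are
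\begin{align}
\label{wardU}U_sF&=0,& U_s&:=\sum_j\big(x_j^s\partial_j+shx_j^{s-1}\big),& s&\in\{0,1,2\},\\
\label{wardM}M_sF&=0,& M_s&:=\sum_jq_j\Big(x_j^sW_2^j+sx_j^{s-1}W_1^j+\binom s2x_j^{s-2}W_0^j\Big),& s&\in\{0,1,\ldots,4\}.
\end{align}
When expanded, $bD_i$ and $M_s$ are the operators $\mathcal D^{(i)}_{\varsigma,c}$ and $\mathcal M^{(s+1)}_{\varsigma,c}$ of \cite{llr}, whose parameter $\beta$ satisfies $\beta^2=b$. Any solution of (\ref{null}), even a distribution, is smooth because the elliptic operator $\sum_iq_i\partial_i^3\circ D_i$ annihilates it.

We write weights of $\mathfrak{sl}_3$ as vectors in $\mathbb R^3$ with coordinate sum zero. The projections $\epsilon_1,\epsilon_2,\epsilon_3$ of the standard basis are the weights of $\mathbb C^3$. The simple roots are $\alpha_1,\alpha_2$, the fundamental weights are $\omega_1,\omega_2$, and $\rho=(1,0,-1)$. For a dominant weight $\nu$, we let $V(\nu)$ be the irreducible module, and we set
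\be C_\nu:=(\nu,\nu+2\rho),\qquad h_\nu:=bC_\nu/2-(\nu,\rho).\ee

\begin{defn}
We let $\Sq$ be the space of all complex-valued solutions of (\ref{null}--\ref{wardM}) on $\mathcal H_d:=\{x_1<x_2<\ldots<x_d\}$. A \emph{walk} is a sequence $\boldsymbol\nu=(\nu_0,\nu_1,\ldots,\nu_d)$ of dominant weights with $\nu_0=0$ and $\nu_j-\nu_{j-1}\in\{q_j\epsilon_1,q_j\epsilon_2,q_j\epsilon_3\}$. Its \emph{powers} are
\be\theta_j:=h_{\nu_j}-h_{\nu_{j-1}}-h.\ee
The walk is \emph{closed} if $\nu_d=0$, and $K_q$ is the number of closed walks.
\end{defn}

A step $\epsilon_k$ adds a box to row $k$ of a three-row Young diagram, and a step $-\epsilon_k$ adds a box to each of the other two rows. Thus closed walks are the rectangular row-strict tableaux of \cite{llr}, and $K_q$ is the Kostka number of that article. By Pieri's rule, $K_q$ is also the multiplicity of the trivial module in the tensor product of the $d$ representations in (\ref{corr}).

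\begin{theorem}\label{main}
Suppose that $\sum_iq_i\equiv0\pmod3$, and let $\mathcal E:=\{2/m\,|\,m=3,4,5,\ldots\}$.
\begin{enumerate}
\item\label{i1} If $b\notin\mathcal E$, then $\dim\Sq=K_q$. If $b\in\mathcal E$, then $\dim\Sq\geq K_q$.
\item\label{i2} If $b>2/3$, then for each nonzero $F\in\Sq$, there is exactly one closed walk for which the iterated limit
\be\label{limits}\lim_{x_d\downarrow x_1}x_{d1}^{-\theta_d}\dotsm\lim_{x_3\downarrow x_1}x_{31}^{-\theta_3}\lim_{x_2\downarrow x_1}x_{21}^{-\theta_2}F\ee
exists and is not zero. Every closed walk occurs in this way.
\item\label{i3} For every $b$ and $F\in\Sq$, there are constants $C,p>0$ with $|F|\leq C\prod_{i<j}\max(x_{ji},x_{ji}^{-1})^p$.
\item\label{i4} For every $b$, equations (\ref{null}, \ref{wardU}) imply (\ref{wardM}). If $b\notin\mathbb Q\cap(0,2/3]$, then (\ref{null}) and $U_0F=U_1F=0$ imply the other six Ward identities.
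\end{enumerate}
\end{theorem}

At $b=1$, the system has real coefficients, so its real solutions also form a space of dimension $K_q$. Comparison with the $K_q$ solutions of \cite{llr} gives the following.

\begin{cor}
Conjecture 1 of \cite{llr} is true. At $c=2$, the Specht polynomial solutions span all solutions of (\ref{null}--\ref{wardM}).
\end{cor}

The values $b\in\mathcal E$ have $c=50-12m-48/m\leq-2$. We do not determine the exact dimension at these values.

In section \ref{lift}, we convert (\ref{null}) into a first-order system, deferring one calculation to the appendix. In section \ref{boundary}, we collapse an interval. In sections \ref{upper} and \ref{lower}, we prove the upper and lower bounds.

\subsection{A survey of our approach}

The key idea of \cite{fk1} is to recognize a solution by what remains after its intervals are collapsed one at a time. Each collapse gives a solution with fewer variables, and the last gives a number. If every nonzero solution survives some sequence of collapses, then counting the sequences bounds the dimension.

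In \cite{fk1}, only the identity fusion channel is needed, because a solution that lacks this channel on every interval is zero \cite[lemma 14]{fk1}. This is false for $W_3$. Indeed, for $b=1$, $d=6$, and alternating $q_i$, one of the solutions of \cite{llr} is
\be\frac1{x_{41}x_{52}x_{63}}\prod_{i<j}x_{ji}^{-q_iq_j/3}.\ee
It vanishes with power $1/3$ on every interval, while the identity channel has power $-2/3$. We must therefore follow all channels, and repeated collapses then create fields of arbitrarily large weight.

To handle these fields, we realize $F$ as one component of a solution of a Knizhnik--Zamolodchikov (KZ) system \cite{kz} with an extra nilpotent term. This system keeps its form under every collapse, so each nonzero solution traces out a walk. We then show that the Ward identities force the walk to close.

The first-order system has precedents. In rank one, reductions of the KZ equations to null-state equations go back to work on Drinfeld--Sokolov reduction \cite{fgpp}, and KZ systems with an extra constant term appear in \cite{fmtv}. The closest is \cite{chw}, which converts the second-order null-state PDEs into a system of KZ type, represents the Ward operators by matrices, and uses the triangular form of the dilation matrix. Lemmas \ref{liftlem} and \ref{symlem}, and the spectral calculation in lemma \ref{lowerlem}, are rank-two counterparts of those steps.

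\section{A first-order system}\label{lift}

We let $E_{kl}\in\mathfrak{sl}_3$ be the traceless part of the $(k,l)$ matrix unit, and we define
\be f_1=E_{21},\quad f_2=E_{32},\quad f_3=E_{31},\quad f=f_1+f_2,\quad H=E_{11}-E_{33},\quad C=\sum_{k,l}E_{kl}E_{lk}.\ee
On a tensor product $V=V_1\otimes\dotsm\otimes V_d$ of irreducible modules, these symbols denote the diagonal action. A superscript $(i)$ denotes the action on the $i$th factor, and $\Omega_{ij}:=\sum_{k,l}E^{(i)}_{kl}E^{(j)}_{lk}$. For $\Phi:\mathcal H_d\to V^*$, we consider the system
\be\label{KZ}\partial_i\Phi=\Phi A_i,\qquad A_i:=f^{(i)}+b\sum_{j\neq i}\frac{\Omega_{ij}}{x_{ij}}.\ee
The usual KZ system is integrable, and so is (\ref{KZ}) because $[\Omega_{ij},f^{(i)}+f^{(j)}]=0$. Hence, evaluation at any point identifies its solution space with $V^*$.

We let $\bu\in V$ be the product of the highest-weight vectors, and we call $\Phi(\bu)$ the \emph{top component} of $\Phi$. An eigenvector of $H$ has \emph{depth} $e$ if its eigenvalue is $e$ less than that of $\bu$. The operators $\Omega_{ij}$ preserve depth, and $f^{(i)}$ increases it by one. In this section, we take $V_i=V(\omega_1)$ if $q_i=1$ and $V_i=V(\omega_2)$ if $q_i=-1$.

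For $j\neq i$, we write $j\sim i$ if $q_j=q_i$ and $j\not\sim i$ otherwise. We define
\be Z:=\prod_{i<j,\ j\sim i}x_{ji}^{2b/3}\prod_{i<j,\ j\not\sim i}x_{ji}^{b/3},\qquad
\Gamma_i:=\partial_i^2+b\sum_{j\sim i}\frac{\partial_i-\partial_j}{x_{ij}},\ee
and $\hat O:=Z^{-1}\circ O\circ Z$ for any differential operator $O$. In the appendix, we prove that
\begin{align}
\label{gD}bq_i\hat D_i&=\partial_i\circ\Gamma_i+b\sum_{j\sim i}\frac{\Gamma_i-\Gamma_j}{x_{ij}}+b\sum_{j\not\sim i}\frac{\Gamma_i-\partial_i\partial_j+\Gamma_j}{x_{ij}},\\
\label{gM}\hat M_0&=\sum_jq_j\Gamma_j,\qquad \hat M_1=\sum_jq_jx_j\Gamma_j+(1-b-bd)\sum_{q_j=-1}\partial_j+\text{const}\cdot U_0.
\end{align}

\begin{lem}\label{liftlem}
The map $\Phi\mapsto F=\Phi(\bu)$ is a bijection from the solutions of (\ref{KZ}) onto the solutions of (\ref{null}).
\end{lem}

\begin{proof}
Each $V_i$ has the basis $u_k=f^ku_0$, $k\in\{0,1,2\}$, with $u_0$ of highest weight. If $j\sim i$, then $\Omega_{ij}=2/3+(\Pi_{ij}-1)$, where $\Pi_{ij}$ swaps the factors. If $j\not\sim i$, then $\Omega_{ij}=1/3-Q_{ij}$, where $Q_{ij}$ is three times the projection onto the invariant line:
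\[Q(u_k\otimes u_l)=(-1)^k\delta_{k+l,2}\,(u_0\otimes u_2-u_1\otimes u_1+u_2\otimes u_0).\]
Passing to $\Psi:=\Phi/Z$ removes the constants $2/3$ and $1/3$ from (\ref{KZ}). We let $g=\Psi(\bu)$. Evaluating the system on $\bu$ and on $f^{(i)}\bu$ gives
\be\label{comps}\Psi(f^{(i)}\bu)=\partial_ig,\qquad \Psi((f^{(i)})^2\bu)=\Gamma_ig,\qquad \Psi(f^{(i)}f^{(j)}\bu)=\partial_i\partial_jg\quad\text{for $j\not\sim i$}.\ee
Because $(f^{(i)})^3=0$, the $i$th equation evaluated on $(f^{(i)})^2\bu$ says that the right side of (\ref{gD}) annihilates $g$. Thus $F=Zg$ solves (\ref{null}).

If $\Phi$ vanishes identically on the vectors $v$ of depth $e$, then (\ref{KZ}) gives $\Phi(f^{(i)}v)=0$, and the vectors $f^{(i)}v$ span depth $e+1$. So the map is injective, and its image has dimension $3^d$.

Finally, (\ref{null}) expresses $\partial_i^3F$ through derivatives of order at most two. By induction on the order, every derivative of a solution is a combination, with fixed smooth coefficients, of the $3^d$ derivatives $\partial_1^{k_1}\dotsm\partial_d^{k_d}F$ with all $k_i\leq2$. These satisfy a linear ordinary differential equation along every path. Hence the solution space of (\ref{null}) has dimension at most $3^d$.
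\end{proof}

We call $\Phi$ the \emph{lift} of $F$. To lift the Ward identities, we define
\be X:=\sum_ix_if^{(i)}+\frac b2C-H,\qquad Y:=\sum_ix_if_3^{(i)}+bR+f_2,\qquad R:=\sum_k(E_{2k}E_{k1}+E_{3k}E_{k2}).\ee
Reordering gives $R=f(E_{11}+E_{22}+2)+f_3(E_{12}+E_{23})-f_2(H+1)$. Therefore, for any modules $V_i$,
\be\label{Yshort}\Phi f=\Phi f_3=0\quad\Longrightarrow\quad\Phi Y=\Phi\Big[\sum_ix_if_3^{(i)}+f_2(1-b-bH)\Big].\ee

\begin{lem}\label{symlem}
If $\Phi$ is the lift of $F$, then $\Phi f$, $\Phi X$, and $\Phi f_3$ are the lifts of $U_0F$, $U_1F$, and $M_0F$ respectively. If $F\in\Sq$, then $\Phi f=\Phi X=\Phi f_3=\Phi Y=0$.
\end{lem}

\begin{proof}
The product $\Phi B$ solves (\ref{KZ}) if $\partial_iB+[A_i,B]=0$ for all $i$. This holds for $B=f,f_3$ because $[f,f_3]=0$. For the other two operators, we use $[\Omega_{ij},x_iy^{(i)}+x_jy^{(j)}]=x_{ij}[\Omega_{ij},y^{(i)}]$, valid for $y\in\mathfrak{sl}_3$. It gives
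\[\partial_iX+[A_i,X]=f^{(i)}-[f^{(i)},H]+b\sum_{j\neq i}\big([\Omega_{ij},f^{(i)}]+[f^{(i)},\Omega_{ij}]\big)=0.\]
For $Y$, the term $\partial_iY=f_3^{(i)}$ cancels $[f^{(i)},f_2]$. We let $E'_{kl}=\sum_{j\neq i}E^{(j)}_{kl}$, and we use $[f,E_{kl}]=E_{k+1,l}-E_{k,l-1}$ (omitting terms with an index out of range) and $[f,R]=0$. The remaining terms then cancel because
\[\sum_{j\neq i}[\Omega_{ij},f_3^{(i)}]=\sum_k\big(E'_{3k}E^{(i)}_{k1}-E^{(i)}_{3k}E'_{k1}\big)=-[f^{(i)},R].\]

Now we identify the top components. We have $\sum_iA_i=f$ and $\sum_ix_iA_i=X+H-4bd/3$, and $H\bu=d\bu$. So $\Phi(f\bu)=U_0F$ and $\Phi(X\bu)=U_1F$. Also, $f_3^{(j)}\bu=q_j(f^{(j)})^2\bu$, so (\ref{gM}, \ref{comps}) give $\Phi(f_3\bu)=M_0F$. If $F\in\Sq$, then these three lifts vanish by lemma \ref{liftlem}. Because $f_2\bu=\sum_{q_j=-1}f^{(j)}\bu$, equations (\ref{gM}, \ref{comps}, \ref{Yshort}) then give $\Phi(Y\bu)=M_1F=0$, so $\Phi Y$ vanishes too.
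\end{proof}

\section{Boundary behavior of solutions}\label{boundary}

In this section, we allow the first factor to be any $V_1=V(\mu)$, with $\mu=m_1\omega_1+m_2\omega_2$, and we keep the other factors as before. We collapse the interval $(x_1,x_2)$, using the coordinates $\delta=x_{21}$ and $\boldsymbol y=(x_1,x_3,\ldots,x_d)$. The automorphism of $\mathfrak{sl}_3$ that exchanges the simple roots preserves $f$, $H$, and $\Omega_{ij}$, so it suffices to do the calculations for $q_2=1$.

Then $V_1\otimes V_2$ is the direct sum of those $V(\mu+\epsilon_k)$ with $\mu+\epsilon_k$ dominant. The \emph{channel} $k=2$ requires $m_1\geq1$, and $k=3$ requires $m_2\geq1$. On channel $k$, the operator $b\Omega_{12}$ acts as a scalar $a_k$, where
\be\label{gaps}a_k=\frac b2\Big(C_{\mu+\epsilon_k}-C_\mu-\frac83\Big),\qquad a_1-a_2=b(m_1+1),\qquad a_2-a_3=b(m_2+1).\ee

In the new coordinates, (\ref{KZ}) reads
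\be\label{deltaeq}\delta\partial_\delta\Phi=\Phi\Big[b\Omega_{12}+\delta f^{(2)}+\delta\sum_{l\geq3}\frac{b\Omega_{2l}}{x_{1l}+\delta}\Big],\ee
together with equations in $\boldsymbol y$ whose coefficients are analytic at $\delta=0$. A fundamental matrix has constant monodromy around $\delta=0$, and it grows at most as a power of $\delta$ by Gronwall's inequality. It is therefore a constant matrix power of $\delta$ times a meromorphic matrix. Hence every solution has a convergent expansion in terms $\delta^a(\log\delta)^l$, locally uniformly in $\boldsymbol y$ and with coefficients analytic in $\boldsymbol y$. Here $l$ is bounded, and $a$ lies in finitely many sets $a_0+\mathbb Z_{\geq0}$. We order complex numbers first by real part and then by imaginary part, and we call the least $a$ that occurs the \emph{leading exponent}.

\begin{lem}\label{collapselem}
Let $\Phi\neq0$ solve (\ref{KZ}). Then its leading exponent $a$ is the eigenvalue of $b\Omega_{12}$ on exactly one channel $V(\nu)$, and its leading term is $\delta^a\Phi'(\boldsymbol y)$, where $\Phi'$ is a nonzero solution of (\ref{KZ}) for $V(\nu)\otimes V_3\otimes\dotsm\otimes V_d$. Each of the equations $\Phi f=0$, $\Phi f_3=0$, $\Phi X=0$, $\Phi Y=0$ implies the same equation for $\Phi'$.
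\end{lem}

\begin{proof}
The coefficient $\Phi_0$ of $\delta^a$ is a polynomial in $\log\delta$. With a dot denoting differentiation in $\log\delta$, (\ref{deltaeq}) gives $\dot\Phi_0=\Phi_0(b\Omega_{12}-a)$. Because $\Omega_{12}$ is diagonalizable, a polynomial solution is constant, and it factors through the projection onto the $a$-eigenspace. By (\ref{gaps}), this eigenspace is a single channel.

At $\delta=0$, the coefficients $A_1+A_2,A_3,\ldots,A_d$ of the equations in $\boldsymbol y$ involve $V_1\otimes V_2$ only through the diagonal action. They are the coefficients of (\ref{KZ}) with this module placed at $x_1$. The same is true of $f$, $f_3$, $X$, and $Y$. Taking the coefficient of $\delta^a$ in each equation proves the lemma.
\end{proof}

Next, we show that the top component sees this collapse. The set $\mathcal E$ first enters here.

\begin{lem}\label{scalarlem}
In lemma \ref{collapselem}, suppose that $b\notin\mathcal E$, let $F$ and $F'$ be the top components of $\Phi$ and $\Phi'$, and let $\theta=h_\nu-h_\mu-h$. Then the expansion of $F$ has no terms with exponent in $\theta-\mathbb Z_{>0}$, and its part with exponent $\theta$ is $\chi\delta^\theta F'$ for a constant $\chi\neq0$. If $b>2/3$, then $\delta^{-\theta}F\to\chi F'$ as $\delta\downarrow0$.
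\end{lem}

\begin{proof}
We write $\nu=\mu+\epsilon_k$, so $\theta=a_k+k-1$, and we let $\Phi_n$ be the coefficient of $\delta^{a_k+n}$. For $n\geq1$, (\ref{deltaeq}) gives
\be\label{rec}\dot\Phi_n+\Phi_n(a_k+n-b\Omega_{12})=\Phi_{n-1}f^{(2)}+\sum_{n'<n}\Phi_{n'}B_{n-n'},\ee
where the operators $B_n$ preserve depth. Channel $l$ contains only depths $e\geq l-1$. So on a depth $e\leq k-1-n$, the eigenvalues of $b\Omega_{12}$ are among the $a_l$ with $l\leq k-n$. By (\ref{gaps}),
\be\label{gap2}a_l-a_k=bN\quad\text{for some integer $N\geq k-l+1$}.\ee
Because $b\notin\mathcal E$, this differs from $n$, and $a_k+n-b\Omega_{12}$ is invertible on that depth.

Now $\Phi_0$ vanishes on depths below $k-1$. By induction on $n$, (\ref{rec}) shows that $\Phi_n$ vanishes on depths below $k-1-n$, and that on depth $k-1-n$ it has no logarithm and equals
\be\label{rec2}\Phi_n=\Phi_{n-1}f^{(2)}(a_k+n-b\Omega_{12})^{-1}.\ee

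It remains to compute $\Phi_{k-1}(\bu)$. We let $v$ be the highest-weight vector of $V(\mu)$. Because $v\otimes V_2$ generates $V_1\otimes V_2$ under $f_1,f_2$, we may normalize the projection onto $V(\nu)$ to send $v\otimes u_{k-1}$ to the highest-weight vector. Then $\chi=1$ for $k=1$, and (\ref{rec2}) gives $\chi=1/(1-b(m_1+1))$ for $k=2$. For $k=3$, the part of $v\otimes u_1$ in channel 1 is $(f_1v\otimes u_0+v\otimes u_1)/(m_1+1)$, and the rest lies in channel 2. After we apply $f^{(2)}$ and project onto $V(\nu)$, these parts give $1/(m_1+1)$ and $m_1/(m_1+1)$ times the highest-weight vector. With $m=m_1+m_2$, two uses of (\ref{rec2}) give
\begin{align*}
\chi&=\frac1{(m_1+1)[2-b(m+2)]}\Big[\frac1{1-b(m+2)}+\frac{m_1}{1-b(m_2+1)}\Big]\\
&=\frac{1-b(m+1)}{[2-b(m+2)][1-b(m+2)][1-b(m_2+1)]}.
\end{align*}
This is not zero because $m\geq1$ and $b\notin\mathcal E$.

Finally, we suppose that $b>2/3$. The terms of $\Phi$ with exponents in any other class modulo $\mathbb Z$ form a solution for small $\delta$. If it is not zero, then its leading exponent is some $a_l$ with $l<k$, and by what we have proved, its top component has only exponents at least $a_l+l-1$. By (\ref{gap2}), $a_l-a_k>k-l$, so these exponents exceed $\theta$.
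\end{proof}

\section{An upper bound for $\dim\Sq$}\label{upper}

\begin{defn}
Let $F\neq0$ solve (\ref{null}). We apply lemma \ref{collapselem} to its lift $d-1$ times, sending $x_2,x_3,\ldots,x_d$ to $x_1$ in turn. The successive modules $V(\nu_1),\ldots,V(\nu_d)$ at $x_1$ define \emph{the walk of $F$}. We call the final nonzero function $\xi:\mathbb R\to V(\nu_d)^*$ \emph{the remainder of $F$}.
\end{defn}

The next lemma takes the place of the vanishing lemma of \cite{fk1,fk2}.

\begin{lem}\label{endlem}
Let $F\neq0$ solve (\ref{null}), and let $\nu=\nu_d$ be the endpoint of its walk.
\begin{enumerate}
\item\label{e1} If $U_0F=U_1F=0$, then $bC_\nu=2\lambda$ for an integer $\lambda$ with $0\leq\lambda\leq(\nu,\rho)$.
\item\label{e2} If $F\in\Sq$ and $b\notin\mathcal E$, then for some permutation $\sigma$ of the three coordinates,
\be\label{weyl}b(\nu+\rho-\sigma\rho)=\rho-\sigma\rho.\ee
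\end{enumerate}
\end{lem}

\begin{proof}
In item \ref{e1}, lemmas \ref{symlem} and \ref{collapselem} give $\xi f=0$ and $\xi(bC_\nu/2-H)=0$. So $\xi$ is constant and is supported on the eigenspace $H=\lambda:=bC_\nu/2$. The eigenvalues of $H$ on $V(\nu)$ are integers no greater than $(\nu,\rho)$. Because $f$ and $2H$ belong to an $\mathfrak{sl}_2$-triple, the image of $f$ contains every eigenspace with negative eigenvalue. Hence $\lambda\geq0$.

In item \ref{e2}, we also have $\xi f_3=\xi Y=0$. As $\xi f_2$ is supported on $H=\lambda+1$, (\ref{Yshort}) gives $[1-b(\lambda+2)]\xi f_2=0$. Because $b\notin\mathcal E$, it follows that $\xi f_2=\xi f_1=0$. So $\xi$ is supported on the highest-weight line. Its top component is therefore not zero, and $\lambda=(\nu,\rho)$, which means that $h_\nu=0$.

Next, we collapse the Ward identity $M_2F=0$. We set $x_1=0$ and eliminate $\partial_1$ with $U_0F=0$. With $\Theta_j=x_j\partial_j$ and $r_{jl}=x_j/x_{jl}$, the operator $M_2$ becomes
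\be q_1w+\sum_{j\geq2}q_j\bigg[\Theta_j(\Theta_j-1)+2\gamma\Theta_j+w-\frac{2b}3\Big(h-\Theta_j+\sum_{l\neq1,j}(hr_{jl}^2+r_{jl}\Theta_l)\Big)\bigg].\ee
Its coefficients are analytic at $x_2=0$. By lemma \ref{scalarlem}, taking the coefficient of $x_2^{\theta_2}$ replaces $F$ by $\chi F'$, $\Theta_2$ by $\theta_2$, $r_{2l}$ by zero, and $r_{j2}$ by one. We repeat this for $x_3,\ldots,x_d$. The last top component is not zero, and $h+\sum_{1<l<j}(h+\theta_l)=h_{\nu_{j-1}}$ for $j\geq2$. Noting that $\theta_1=0$, we obtain
\be\label{indicial}\sum_{j=1}^dq_j\Big[\theta_j(\theta_j-1)+2\gamma\theta_j+w-\frac{2b}3(h_{\nu_{j-1}}-\theta_j)\Big]=0.\ee

This sum telescopes. For a weight $\mu$, we let $p=p(\mu):=b\mu+(b-1)\rho\in\mathbb C^3$, so that
\be\label{pnorm}(p,p)=2bh_\mu+2(b-1)^2.\ee
If $\mu=\nu_{j-1}$ and $\nu_j=\mu+q_j\epsilon_k$, then $\theta_j=q_jp_k+1-b$, and the $j$th term of (\ref{indicial}) equals
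\[q_j\Big(p_k^2-\frac{(p,p)}3+\frac{2b^2}{27}\Big)+\frac b3p_k.\]
This is the change in $(p_1^3+p_2^3+p_3^3)/3b=p_1p_2p_3/b$ when we replace $p$ by $p+bq_j\epsilon_k$. The product $p_1p_2p_3$ vanishes at $\mu=0$, so it vanishes at $\mu=\nu$ too. Together with (\ref{pnorm}) and $h_\nu=0$, this shows that $p(\nu)$ is a permutation of $(b-1)(1,0,-1)$, which is (\ref{weyl}).
\end{proof}

For use with (\ref{weyl}), we note that the five permutations $\sigma\neq1$ give
\be\label{list}\rho-\sigma\rho\in\{\alpha_1,\ \alpha_2,\ 2\alpha_1+2\alpha_2,\ 2\alpha_1+\alpha_2=3\omega_1,\ \alpha_1+2\alpha_2=3\omega_2\}.\ee

\begin{lem}\label{upperlem}
Suppose that $\sum_iq_i\equiv0\pmod3$. If $b\notin\mathcal E$, then the walk of every nonzero $F\in\Sq$ is closed, and $\dim\Sq$ equals the number of walks that occur. In particular, $\dim\Sq\leq K_q$. If $b\notin\mathbb Q\cap(0,2/3]$, then the same holds for the space of all solutions of (\ref{null}) with $U_0F=U_1F=0$.
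\end{lem}

\begin{proof}
The endpoint $\nu$ lies in the root lattice. We suppose that $\nu\neq0$. Then $m:=(\nu,\rho)\geq2$, and the Cauchy--Schwarz inequality gives $C_\nu\geq m^2/2+2m\geq3m$. By item \ref{e1} of lemma \ref{endlem}, $b\in\mathbb Q\cap(0,2/3]$. If $F\in\Sq$ and $b\notin\mathcal E$, then (\ref{weyl}) also holds, with $\sigma\neq1$. So $(\rho-\sigma\rho)/b$ is in the root lattice, and (\ref{list}) gives $2/b\in\mathbb Z$. This puts $b$ in $\mathcal E$, a contradiction. Thus, in either case of the lemma, the walk is closed and the remainder is a nonzero number.

We order the closed walks lexicographically by their sequences of leading exponents, which are distinct by (\ref{gaps}). We let $\mathcal S_{\boldsymbol\nu}$ consist of zero and the solutions whose walk is $\boldsymbol\nu$ or a later one. On this set, we let $[\mathscr L_{\boldsymbol\nu}]F$ be the remainder of $F$ if its walk is $\boldsymbol\nu$, and zero otherwise. At each collapse, taking the coefficient of $\delta^a$ is linear on the solutions that have no exponent below $a$. Hence $\mathcal S_{\boldsymbol\nu}$ is a subspace, and $[\mathscr L_{\boldsymbol\nu}]$ is a linear functional on it whose kernel is the next subspace in the chain. So the dimension drops by one at each walk that occurs, and nowhere else.
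\end{proof}

\section{A lower bound for $\dim\Sq$}\label{lower}

\begin{lem}\label{commlem}
On functions annihilated by $U_0$, we have
\be\label{comm}[D_i,U_2]=6x_iD_i+5M_0,\qquad [M_s,U_2]=(4-s)M_{s+1}\quad\text{for $0\leq s\leq3$}.\ee
Consequently, (\ref{null}, \ref{wardU}) imply (\ref{wardM}).
\end{lem}

\begin{proof}
We assign level one to $\partial_i$ and level $n$ to $L_n^i$, and for an operator $O$ of level $n$, we let $O^\flat:=[O,U_2]-2nx_iO$. Direct calculation gives
\[\partial_i^\flat=2h,\qquad(L_2^i)^\flat=3\partial_i-3U_0,\qquad(L_3^i)^\flat=4L_2^i,\qquad(\partial_i\circ O)^\flat=\partial_i\circ O^\flat+2(h+n)O.\]
We drop terms that end in $U_0$. Then $(\partial_i^2)^\flat=(4h+2)\partial_i$, $(\partial_i^3)^\flat=8b\partial_i^2$, and $(\partial_i\circ L_2^i)^\flat=3\partial_i^2+2(h+2)L_2^i$. It follows that $(W_n^i)^\flat=(n+2)W^i_{n-1}$ for $n\in\{1,2,3\}$.

For a function $r(z)$, we let $W^j[r]:=r(x_j)W_2^j+r'(x_j)W_1^j+r''(x_j)W_0^j/2$. The last relation gives $[W^j[r],U_2]=W^j[4zr-z^2r']$, and $r=z^s$ yields the second formula in (\ref{comm}). For the first, we write $D_i=q_iW_3^i+\sum_{j\neq i}q_jW^j[r]$ with $r=1/(z-x_i)$. Because this $r$ depends on $x_i$, the commutator replaces it by
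\[4zr-z^2r'-x_i^2\partial_{x_i}r=6x_ir+5.\]
Adding $q_i[W_3^i,U_2]=q_i(6x_iW^i_3+5W^i_2)$ gives the formula. If $F$ satisfies (\ref{null}, \ref{wardU}), then (\ref{comm}) gives $M_0F=0$ and then $M_1F=\ldots=M_4F=0$.
\end{proof}

\begin{lem}\label{lowerlem}
For every $b\neq0$, we have $\dim\Sq\geq K_q$.
\end{lem}

\begin{proof}
First, we suppose that $b\notin\mathbb Q$. By lemma \ref{symlem}, $U_1$ acts on the solutions of (\ref{null}) as right multiplication by $X(\boldsymbol x^0)$ acts on $V^*$, for any fixed $\boldsymbol x^0\in\mathcal H_d$. This matrix is triangular with respect to depth, with diagonal part $bC/2-H$. Its eigenvalues are $bC_\nu/2-\lambda$, with $V(\nu)$ a summand of $V$ and $\lambda\in\mathbb Z$ an eigenvalue of $H$ on it. So its only integer eigenvalue is zero, with algebraic multiplicity $K_q$.

We take $F$ in the generalized kernel of $U_1$. By lemma \ref{symlem}, $U_0F$ and $M_0F$ solve (\ref{null}). Because $[U_1,U_0]=-U_0$ and $[U_1,M_0]=-2M_0$, they lie in the generalized eigenspaces for $-1$ and $-2$, so they vanish. Then (\ref{comm}) shows that $U_2F$ solves (\ref{null}). It lies in the generalized eigenspace for $1$, so it vanishes too. Finally, $2U_1F=[U_0,U_2]F=0$, and lemma \ref{commlem} gives $F\in\Sq$.

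For rational $b$, we take irrational $b_n\to b$. Evaluating lifts at $\boldsymbol x^0$ turns the spaces just found into $K_q$-dimensional subspaces of $V^*$, and a subsequence of these converges in the Grassmannian. Solutions of (\ref{KZ}) and their derivatives depend continuously on $b$ and on the initial value. Hence each vector of the limit subspace gives a solution of (\ref{null}--\ref{wardM}), and lemma \ref{liftlem} shows that this assignment is injective.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Items \ref{i1} and \ref{i4} follow from lemmas \ref{upperlem}--\ref{lowerlem}.

For item \ref{i2}, lemma \ref{scalarlem} shows that (\ref{limits}), taken along the walk of $F$, is a nonzero multiple of the remainder. If another walk also gave a nonzero limit, then at the first step where the two walks differ, one function would have nonzero limits with two different powers. (They differ by (\ref{gap2}), as $b>2/3$.) This is impossible. Because $\dim\Sq=K_q$, lemma \ref{upperlem} shows that every closed walk occurs.

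For item \ref{i3}, translation invariance and homogeneity allow us to take $x_1=0$ and $x_d=1$. We join such a point to a fixed one by a straight segment. Along it,
\[{\rm d}\Phi=\Phi\Big[\sum_if^{(i)}{\rm d}x_i+b\sum_{i<j}\Omega_{ij}\,{\rm d}\log x_{ji}\Big],\]
and each $x_{ji}$ is monotone. Gronwall's inequality gives $\|\Phi\|\leq C\prod_{i<j}x_{ji}^{-p}$. Restoring the scale and increasing $p$ proves the bound.
\end{proof}

We end with the remaining choices of $q$, for which there are no closed walks. This is the analogue of \cite[corollary 16]{fk1}.

\begin{cor}
If $\sum_iq_i\not\equiv0\pmod3$, then $\Sq=\{0\}$ unless $b=3/m$ for an integer $m\geq4$ not divisible by three. Each of these values admits a nonzero solution for some such $q$.
\end{cor}

\begin{proof}
The walk of a nonzero solution ends at a weight $\nu$ outside the root lattice, so $C_\nu\notin\mathbb Z$. Item \ref{e1} of lemma \ref{endlem} gives $2/b\notin\mathbb Z$. Hence item \ref{e2} applies, with $\sigma\neq1$, and $(\rho-\sigma\rho)/b$ is a weight. This excludes the first three entries of (\ref{list}). So $m=3/b$ is an integer, and $\nu$ is $(m-3)\omega_1$ or $(m-3)\omega_2$, which proves the first claim.

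Conversely, we take $d=m-3$ and all $q_i=1$. Then $Z$ solves (\ref{null}) by (\ref{gD}). It solves (\ref{wardU}) because $(d-1)b/3=-h$, so it lies in $\Sq$ by lemma \ref{commlem}.
\end{proof}

\section{Summary}

We have shown that the solution space of the $W_3$ null-state PDEs and Ward identities has dimension $K_q$ whenever $\sum_iq_i\equiv0\pmod3$ and $b\notin\{2/3,2/4,\ldots\}$. No growth condition is needed. The case $b=1$ proves the conjecture of \cite{llr}. As in \cite{fk1}, the upper bound comes from collapsing intervals until only a number remains (lemmas \ref{collapselem} and \ref{scalarlem}). The successive fusion channels form a walk, and the Ward identities force it to close (lemmas \ref{endlem} and \ref{upperlem}). At the excluded values of $b$, the channels may resonate in (\ref{rec}), and we have proved only the lower bound.

\appendix
\section{Conjugation of the differential operators}

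In this appendix, we prove (\ref{gD}, \ref{gM}). For an index $j$, we let
\[s_j=\sum_{l\sim j}\frac1{x_{jl}},\qquad t_j=\sum_{l\not\sim j}\frac1{x_{jl}},\qquad\zeta_j=\partial_j\log Z=\frac b3(2s_j+t_j).\]
A prime on these quantities denotes $\partial_j$, and we omit the index when it is clear. Conjugation by $Z$ replaces each $\partial_j$ by $\partial_j+\zeta_j$. Because (\ref{gD}) is unchanged when all signs are reversed, we take $q_i=1$ in its proof.

We begin with the terms of order zero. We let $S(z)=\sum_{q_j=1}(z-x_j)^{-1}$ and $T(z)=\sum_{q_j=-1}(z-x_j)^{-1}$. At $z=x_j+\varepsilon$ with $q_j=1$, we have
\[S=\varepsilon^{-1}+s+s'\varepsilon+s''\varepsilon^2/2+\dotsb,\qquad T=t+t'\varepsilon+t''\varepsilon^2/2+\dotsb,\]
and the roles of $S$ and $T$ are reversed if $q_j=-1$. Identities (\ref{A1}) and (\ref{A2}) below are the free-field forms of the two $W_3$ currents \cite{fz}. Each holds because its two sides vanish at infinity and have equal principal parts. First,
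\be\label{A1}\sum_j\Big[\frac h{(z-x_j)^2}+\frac{\zeta_j}{z-x_j}\Big]=\frac b3(S^2+ST+T^2)-(b-1)(S'+T').\ee
Its coefficients of $\varepsilon^0$ and $\varepsilon^1$ are
\begin{align*}
\tau_2:=\hat L_21&=\tfrac b3(s^2+st+t^2)+(1-\tfrac b3)s'+(1-\tfrac{2b}3)t',\\
\tau_3:=\hat L_31&=\tfrac b3(s^2+st+t^2)'+(1-\tfrac{2b}3)s''+(1-\tfrac{5b}6)t''.
\end{align*}
Hence $\hat W_11=\gamma\zeta$ and $\hat W_21=\frac{b^2}9(2s^2+2st-t^2+2s')+\frac{b(4b-3)}9t'$, and so
\begin{multline}\label{A2}\sum_jq_j\sum_{n=0}^2\frac{\hat W^j_n1}{(z-x_j)^{3-n}}=\frac{b^2}{27}(S-T)(2S+T)(S+2T)\\
-\frac{b(b-1)}6(2SS'-2TT'+S'T-ST')+\frac{(b-1)^2}6(S''-T'').\end{multline}
The right side is $O(z^{-3})$ at infinity, so $\hat M_01=\hat M_11=0$. Next, $\hat D_i1$ is the difference between
\[\hat W_3^i1=\frac1b(\zeta^3+3\zeta\zeta'+\zeta'')-\tau_2'-\zeta\tau_2-\frac{b-3}6\tau_3\]
and the coefficient of $\varepsilon^0$ in (\ref{A2}) at $x_i$. Upon expansion, each of these equals
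\begin{multline*}\frac{b^2}{27}(s-t)(2s+t)(s+2t)+\frac b{18}\Big[(b+3)(2s+t)s'+\big((7b-3)s+2(b-3)t\big)t'\Big]\\
+\frac1{36}\Big[(4b^2-6b+6)s''+(5b^2+3b-6)t''\Big].\end{multline*}
Thus $\hat D_i1=0$, in agreement with (\ref{gD}).

The terms of positive order are
\begin{multline*}b\hat D_i=\partial_i^3+3\zeta_i\partial_i^2+(3\zeta_i^2+3\zeta_i'-b\tau_2)\partial_i-b\sum_{j\neq i}\Big[\frac{\partial_i\partial_j+\zeta_i\partial_j}{x_{ij}}-\frac{(b+3)\partial_j}{6x_{ij}^2}\Big]\\
-b\sum_{j\neq i}q_j\bigg[\frac1{x_{ij}}\Big(\partial_j^2+2\zeta_j\partial_j-\frac{2b}3\sum_{l\neq j}\frac{\partial_l}{x_{jl}}\Big)+\frac{\gamma\partial_j}{x_{ij}^2}\bigg].\end{multline*}
On both sides of (\ref{gD}), the terms of order three and two are
\[\partial_i^3+b(2s_i+t_i)\partial_i^2-b\sum_{j\neq i}\frac{\partial_i\partial_j+q_j\partial_j^2}{x_{ij}},\]
and the coefficient of $\partial_i$ is $b^2s_i(s_i+t_i)+b(b+1)s_i'$. For $j\neq i$ and $k\in\{i,j\}$, we let $\eta_k^\pm$ be the sum of $1/x_{kl}$ over $l\neq i,j$ with $q_l=\pm1$. Using $1/(x_{il}x_{lj})=(1/x_{il}-1/x_{jl})/x_{ij}$, we find that the coefficient of $\partial_j$ on both sides is
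\[\frac b{x_{ij}^2}-\frac{b^2(\eta_i^-+2\eta_j^+)}{x_{ij}}\quad\text{if $q_j=1$},\qquad\frac{b^2(2\eta_j^--\eta_i^-)}{x_{ij}}\quad\text{if $q_j=-1$}.\]
This proves (\ref{gD}).

In (\ref{gM}), the second-order terms agree by inspection. The coefficient of $\partial_l$ is $2bq_ls_l$ in both $\hat M_0$ and $\sum_jq_j\Gamma_j$. In $\hat M_1-\sum_jq_jx_j\Gamma_j$, it is
\[q_l\Big(bn_l+\frac{b-1}2\Big)-\frac{2b}3\sum_jq_j,\]
where $n_l$ counts the indices $j$ with $q_j=q_l$, including $l$. Its value for $q_l=-1$ exceeds its value for $q_l=1$ by $1-b-bd$, which proves (\ref{gM}).

\end{document}
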